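% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes
\NoRunningHeads

\def\d{\partial}

\topmatter
\title Iterated integrals and a short solution
of the nonabelian Toda field equations
\endtitle
\endtopmatter

\document

\centerline{\bf Abstract}

Etingof, Gelfand and Retakh solved the initial value problem for the
nonabelian Toda field equations of types $A$, $B$, $C$ in terms of
quasideterminants. We give a short self-contained proof of their theorem.
A telescoping sum shows that certain iterated integrals of a solution
obey a linear equation, and the solution is read off from their Wronski
matrix.

\vskip .1in

\centerline{\bf Introduction}

Fix an associative unital algebra $A$ over a field of characteristic zero.
Put $R=A[[u,v]]$, $\d=\frac{\d}{\d u}$, $D=\frac{\d}{\d v}$.
The nonabelian Toda system of type $A_{n-1}$, which goes back to Polyakov
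(see \cite{Kr}), asks for invertible $\phi_1,\dots,\phi_n\in R$ such that
$$
\d\bigl((D\phi_j)\phi_j^{-1}\bigr)=
\phi_{j+1}\phi_j^{-1}-\phi_j\phi_{j-1}^{-1},\qquad 1\le j\le n.\tag 1
$$
Terms that contain $\phi_0$ or $\phi_{n+1}$ are omitted.

When $A$ has an involutive antiautomorphism $*$, extended to $R$
coefficientwise, one may impose the symmetry
$$
\phi_{n+1-j}=(\phi_j^*)^{-1},\qquad 1\le j\le n.\tag 2
$$
The first $\lceil n/2\rceil$ equations (1) then form the Toda system of type
$C_k$ if $n=2k$, and of type $B_k$ if $n=2k+1$.

We need only one of the quasideterminants of Gelfand and Retakh \cite{GR1},
and only its definition. Split off the last row and column of an
$m\times m$ matrix $X$. If the remaining block $X'$ is invertible, then
$$
X=\pmatrix X'&c\\ r&d\endpmatrix,\qquad |X|_{mm}=d-r(X')^{-1}c.\tag 3
$$
For $m=1$ this means $|X|_{11}=d$. The Wronski matrix
$W(h_1,\dots,h_m)$ is the $m\times m$ matrix with $ij$-th entry $D^{i-1}h_j$.

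The main result of \cite{EGR}, Theorem 2.3 there, expresses the solution of
(1) with arbitrary given $\phi(u,0)$ and $\phi(0,v)$ through
quasideterminants of Wronski matrices. In this paper we reprove it in the same
generality, including existence, uniqueness, and the types $B$ and $C$.
No result from the literature is used in the proofs.

The proof in \cite{EGR} starts from the formula and verifies it. For this it
constructs the differential operator with a given kernel, factors it,
rewrites (1) as a system of equations for operators, and tests these equations
on kernels. The initial conditions must then be checked separately.
Our method goes in the opposite direction. The formula is built from iterated
integrals of $\phi(0,v)$. We form the same integrals from the unknown
solution $\phi(u,v)$ and differentiate them in $u$. The resulting sum
telescopes, leaving a linear equation with known coefficients.
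Thus no calculus of operators is needed, and since we begin with the
solution, neither (1) nor the initial conditions have to be verified for
the formula.

Two other approaches are known. That of Leznov and Saveliev \cite{LS} encodes
the equations in a flat connection and solves a Gauss factorization problem.
For matrix algebras it is carried out in \cite{RS}; see also \cite{AAGMM}
for a version with moment matrices. The other rests on the noncommutative
Sylvester (or Jacobi) identity; see \cite{LN}, \cite{RR}, \cite{BRRS} for
various forms of the Toda equations. Below there is no connection to set up, no
factorization problem to solve, and no identity between quasideterminants.

Several ingredients are old. Iterated integrals have long been used in the
commutative case (see \cite{LS}, \cite{N}). Proposition 1.1 restates what
Theorem 1.1(ii) and Proposition 1.2 of \cite{EGR} give together, and its proof
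uses the standard relation between quasideterminants and triangular factors
(see \cite{GGRW}). Proposition 2.1, and the linear equation (2.3) for the
explicit series $f_j^u$, are stated in \cite{EGR}, where a telescoping sum
of operators also occurs. The rule by which we differentiate an iterated
integral is a case of the usual variation formula (cf\. \cite{C}), and
in the language of \cite{LS} Proposition 2.2 expresses flatness.
Our contribution is the direct computation in Proposition 2.2, and the
observation that the theorem follows from it at once.

\vskip .1in

\centerline{\bf 1. Iterated integrals}

For $z\in R$ we abbreviate $z(u,t)$ to $z(t)$. Given $z_1,\dots,z_m\in R$, set
$$
[z_1,\dots,z_m]=\int_{v\ge t_1\ge\dots\ge t_m\ge 0}
z_1(t_1)\cdots z_m(t_m)\,dt_1\cdots dt_m\in R,
$$
the empty bracket being $1$. Integration is termwise: a monomial in
$t_1,\dots,t_m$ is replaced by its ordinary integral over the simplex, which
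is a rational multiple of a power of $v$. In particular, the integrations may
be done in any order, they commute with $\d$, and
$$
D[z_1,\dots,z_m]=z_1[z_2,\dots,z_m].\tag 1.1
$$

Let $\phi_1,\dots,\phi_n$ be any invertible elements of $R$. Put
$x_i=\phi_i^{-1}\phi_{i+1}$ for $1\le i<n$, put $x_0=x_n=0$, and define
$$
h_j=\phi_1[x_1,\dots,x_{j-1}],\qquad 1\le j\le n+1.\tag 1.2
$$
Thus $h_1=\phi_1$ and $h_{n+1}=0$. The $\phi_j$ can be recovered from the $h_j$.

\proclaim{Proposition 1.1} For $1\le m\le n$ the matrix
$W=W(h_1,\dots,h_m)$ is invertible, and $|W|_{mm}=\phi_m$.
\endproclaim

\demo{Proof} Let $U$ be the upper triangular $m\times m$ matrix with entries
$U_{ij}=[x_i,\dots,x_{j-1}]$, $i\le j$, so that $U_{ii}=1$. Denote its rows by
$U_i$. The first row of $W$ is $\phi_1U_1$, and $DU_i=x_iU_{i+1}$ for $i<m$
by (1.1). Since $\phi_ix_i=\phi_{i+1}$, induction shows that the $i$-th row of
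$W$ is $\phi_iU_i$ plus a left $R$-linear combination of $U_1,\dots,U_{i-1}$.
So $W=LU$, where $L$ is lower triangular with diagonal
$\phi_1,\dots,\phi_m$. Hence $W$ is invertible. In the block form (3),
$$
W=\pmatrix L'&0\\ r&\phi_m\endpmatrix\pmatrix U'&c\\ 0&1\endpmatrix
=\pmatrix L'U'&L'c\\ rU'&rc+\phi_m\endpmatrix,
$$
and therefore $|W|_{mm}=rc+\phi_m-rU'(L'U')^{-1}L'c=\phi_m$.
$\square$\enddemo

It will be useful to group the factors in (1.2) differently. Let
$P_i(s,t)=\phi_i(s)\phi_i(t)^{-1}$. For $j\le n$, with $t_0=v$ and $t_j=0$,
$$
h_j=\int_{t_0\ge t_1\ge\dots\ge t_j}
P_1(t_0,t_1)\cdots P_j(t_{j-1},t_j)\,\phi_j(u,0)\,dt_1\cdots dt_{j-1}.\tag 1.3
$$

\vskip .1in

\centerline{\bf 2. Solution of the Toda equations}

Let $\psi_j,\eta_j\in A[[t]]$, $1\le j\le n$, be invertible series with
$\psi_j(0)=\eta_j(0)$. We consider (1) with the initial conditions
$$
\phi_j(u,0)=\psi_j(u),\qquad \phi_j(0,v)=\eta_j(v).\tag 2.1
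$$
Expanding the left side of (1) and multiplying by $\phi_j$ on the right,
we bring the system to the equivalent form
$$
\d D\phi_j=(D\phi_j)\phi_j^{-1}\d\phi_j+\phi_j\,(x_j-x_{j-1}).\tag 2.2
$$

\proclaim{Proposition 2.1} The problem (1), (2.1) has exactly one solution.
\endproclaim

\demo{Proof} Conditions (2.1) prescribe the coefficients of the monomials $u^p$
and $v^q$ in $\phi_j$, and make $\phi_j$ invertible. The coefficient of $u^pv^q$
on the left of (2.2) is $(p+1)(q+1)$ times the coefficient of
$u^{p+1}v^{q+1}$ in $\phi_j$. On the right it involves only coefficients
of $\phi$ of total degree at most $p+q+1$. So (2.2) is a recursion which defines
each remaining coefficient exactly once.
$\square$\enddemo

From now on $\phi$ is this solution, $h_j$ is given by (1.2), and
$\theta_j=\psi_j(u)^{-1}\psi_j'(u)$. The next statement is the main step.

\proclaim{Proposition 2.2} The series $h_j$ satisfy the linear system
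$$
\d h_j=h_{j+1}+h_j\theta_j\quad (1\le j\le n),\qquad h_{n+1}=0.\tag 2.3
$$
\endproclaim

\demo{Proof} Put $\beta_i=\phi_i^{-1}\d\phi_i$. Equation (2.2) says that
$D\beta_i=x_i-x_{i-1}$. Hence
$$
\align
\d P_i(s,t)&=\phi_i(s)\bigl(\beta_i(s)-\beta_i(t)\bigr)\phi_i(t)^{-1}\\
&=\int_t^s\phi_i(s)\bigl(x_i(\tau)-x_{i-1}(\tau)\bigr)\phi_i(t)^{-1}\,d\tau.
\endalign
$$
Apply $\d$ to (1.3) by the Leibniz rule. The last factor
$\phi_j(u,0)=\psi_j(u)$ contributes $h_j\theta_j$. Differentiating $P_i$
creates one more integration variable $\tau$, with $t_{i-1}\ge\tau\ge t_i$,
and so inserts $x_i-x_{i-1}$ in the $i$-th place of the bracket (1.2). Thus
$$
\d h_j-h_j\theta_j=\sum_{i=1}^j
\phi_1[x_1,\dots,x_{i-1},\ x_i-x_{i-1},\ x_i,\dots,x_{j-1}].
$$
For $1\le i<j$ let $T_i$ be the expression (1.2) with the entry $x_i$ written
twice. Let $T_0=0$ and $T_j=h_{j+1}$. The $i$-th term of the sum is
$T_i-T_{i-1}$, so the sum equals $h_{j+1}$.
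$\square$\enddemo

We now recall the series that appear in \cite{EGR}. Put
$g_i(t)=\eta_i(t)\eta_i(0)^{-1}$ and $y_i=\psi_{i+1}\psi_i^{-1}$. Let
$f_1=g_1$, and for $j>1$ let
$$
f_j(v)=\int_{v\ge t_1\ge\dots\ge t_{j-1}\ge 0}
g_1(v)\,(g_1^{-1}g_2)(t_1)\cdots(g_{j-1}^{-1}g_j)(t_{j-1})
\,dt_1\cdots dt_{j-1}.\tag 2.4
$$
Let $\Delta(u)$ be the lower triangular $n\times n$ matrix with
$\Delta_{jj}=\psi_j$ and, for $i>j$,
$$
\Delta_{ij}(u)=\int_{u\ge t_1\ge\dots\ge t_{i-j}\ge 0}
y_{i-1}(t_{i-j})\cdots y_j(t_1)\,\psi_j(u)\,dt_1\cdots dt_{i-j}.\tag 2.5
$$
Finally, put $f_j^u=\sum_{i=1}^n f_i(v)\Delta_{ij}(u)\in R$.

\proclaim{Theorem 2.3} \cite{EGR} The matrices $W(f_1^u,\dots,f_m^u)$ are
invertible, and the unique solution of the problem (1), (2.1) is
$$
\phi_m=|W(f_1^u,\dots,f_m^u)|_{mm},\qquad 1\le m\le n.\tag 2.6
$$
\endproclaim

\demo{Proof} By Proposition 1.1 it suffices to show that $f_j^u=h_j$.

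By the definition of $\Delta$ we have
$\d(\Delta_{ij}\psi_j^{-1})=\Delta_{i,j+1}\psi_j^{-1}$ for all $i,j$, where
$\Delta_{i,n+1}=0$. That is,
$\d\Delta_{ij}=\Delta_{i,j+1}+\Delta_{ij}\theta_j$. So the $f_j^u$ satisfy the
same system (2.3) as the $h_j$.

At $u=0$ the matrix $\Delta$ is diagonal, so $f_j^u$ becomes $f_j(v)\psi_j(0)$.
By (1.3) so does $h_j$, because $P_i(s,t)$ becomes $g_i(s)g_i(t)^{-1}$ and
$g_j(0)=1$. A solution of (2.3) is determined by its value at $u=0$, since
(2.3) expresses its coefficients of $u^{p+1}$ through those of
$1,u,\dots,u^p$. Hence $f_j^u=h_j$.
$\square$\enddemo

\proclaim{Corollary 2.4} \cite{EGR} Suppose that $\psi$ and $\eta$ have the
symmetry (2). Then (2.6) gives the unique solution of the Toda system of type
$C_k$ ($n=2k$) or $B_k$ ($n=2k+1$) with these initial values.
\endproclaim

\demo{Proof} For any invertible $\phi_1,\dots,\phi_n$ put
$\chi_i=(\phi_m^*)^{-1}$, where $m=n+1-i$. Then
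$$
(D\chi_i)\chi_i^{-1}=-\bigl((D\phi_m)\phi_m^{-1}\bigr)^*,\qquad
\chi_{i+1}\chi_i^{-1}=(\phi_m\phi_{m-1}^{-1})^*.
$$
So the map $z\mapsto -z^*$ turns the $m$-th equation (1) for $\phi$ into the
$i$-th equation for $\chi$. If $\phi$ is the solution (2.6), then $\chi$ solves
the same initial value problem, whence $\chi=\phi$, which is (2).
Conversely, under (2) the first $\lceil n/2\rceil$ equations imply the others,
so uniqueness follows from Proposition 2.1.
$\square$\enddemo

{\bf Remark.} The formula
$\phi_m=|W(\phi_1,\d\phi_1,\dots,\d^{m-1}\phi_1)|_{mm}$ (see \cite{GR2} for one
variable, \cite{RS} and \cite{EGR} for two) also follows. By (2.3), the matrix
in it equals $W(h_1,\dots,h_m)C(u)$, where $C$ is upper triangular with unit
diagonal. It remains to replace $U$ by $UC$ in the block computation
of Proposition 1.1.

{\bf Example.} For $n=2$ we have $h_1=\phi_1$, $h_2=\phi_1[x_1]$, and the whole
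of Proposition 2.2 is
$$
\d h_1-h_1\theta_1=\phi_1[x_1]=h_2,\qquad
\d h_2-h_2\theta_2=\phi_1[x_1,x_1]+\phi_1[x_1,-x_1]=0.
$$
Under (2) the system becomes the nonabelian Liouville equation for $\phi_1$.
Writing $\psi=\psi_1$, $\eta=\eta_1$, $a=\eta(0)$, we obtain from
$\phi_1=f_1\Delta_{11}+f_2\Delta_{21}$ that
$$
\phi_1=\eta(v)\biggl(a^{-1}+\int_0^v(\eta^*\eta)^{-1}dt\cdot a^*\cdot
\int_0^u(\psi\psi^*)^{-1}ds\biggr)\psi(u),
$$
in agreement with formula (2.12) of \cite{EGR}.

\Refs
\widestnumber\key{AAGMM}

\ref\key AAGMM\by C. \'Alvarez-Fern\'andez, G. Ariznabarreta,
J. C. Garc\'\i a-Ardila, M. Ma\~nas, and F. Marcell\'an
\paper Christoffel transformations for matrix orthogonal polynomials in the
real line and the non-Abelian 2D Toda lattice hierarchy
\jour arXiv:1511.04771\endref

\ref\key BRRS\by I. Bobrova, V. Retakh, V. Rubtsov, and G. Sharygin
\paper Non-Abelian discrete Toda chains and related lattices
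\jour arXiv:2311.11124\endref

\ref\key C\by K.-T. Chen\paper Iterated path integrals
\jour Bull. Amer. Math. Soc.\vol 83\yr 1977\pages 831--879\endref

\ref\key EGR\by P. Etingof, I. Gelfand, and V. Retakh
\paper Factorization of differential operators, quasideterminants, and
nonabelian Toda field equations
\jour Math. Res. Lett.\vol 4\yr 1997\pages 413--425
\finalinfo arXiv:q-alg/9701008\endref

\ref\key GGRW\by I. Gelfand, S. Gelfand, V. Retakh, and R. L. Wilson
\paper Quasideterminants\jour Adv. Math.\vol 193\yr 2005\pages 56--141\endref

\ref\key GR1\by I. Gelfand and V. Retakh
\paper Determinants of matrices over noncommutative rings
\jour Funct. Anal. Appl.\vol 25\issue 2\yr 1991\pages 91--102\endref

\ref\key GR2\by I. Gelfand and V. Retakh
\paper A theory of noncommutative determinants and characteristic functions
of graphs\jour Funct. Anal. Appl.\vol 26\issue 4\yr 1992\endref

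\ref\key Kr\by I. M. Krichever
\paper The periodic non-abelian Toda chain and its two-dimensional
generalization\jour Russ. Math. Surv.\vol 36\issue 2\yr 1981
\pages 82--89\endref

\ref\key LN\by C. X. Li and J. J. C. Nimmo
\paper Quasideterminant solutions of a non-Abelian Toda lattice and kink
solutions of a matrix sine-Gordon equation\jour arXiv:0711.2594\endref

\ref\key LS\by A. N. Leznov and M. V. Saveliev
\book Group-theoretical methods for integration of nonlinear dynamical systems
\publ Birkh\"auser\publaddr Basel\yr 1992\endref

\ref\key N\by Z. Nie
\paper Solving Toda field theories and related algebraic and differential
properties\jour arXiv:1303.1118\endref

\ref\key RR\by V. Retakh and V. Rubtsov
\paper Noncommutative Toda chains, Hankel quasideterminants and Painlev\'e II
equation\jour arXiv:1007.4168\endref

\ref\key RS\by A. V. Razumov and M. V. Saveliev
\paper Maximally nonabelian Toda systems\jour arXiv:hep-th/9612081\endref

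\endRefs
\enddocument
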